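\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qbar}{\overline{\bQ}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A case of Zilber--Pink without G-functions]{A case of Zilber--Pink in $Y(1)^3$ without G-functions}
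\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daw, Orr and Papas on curves in $Y(1)^3$ whose closure meets a modular curve in the boundary. The G-function method is replaced by an integrality argument and Masser's classical transcendence measure for a ratio of periods. The resulting height bound is polylogarithmic in the degree of the point, where the earlier one was polynomial.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Daw, Orr and Papas \cite{DOP}, which is a case of the Zilber--Pink conjecture for curves in $Y(1)^3$.

Identify $Y(1)$ with $\bA^1$ by the $j$-invariant, and write $\Phi_N$ for the modular polynomial of level~$N$. A subvariety of $Y(1)^3$ is \emph{special} if it is a component of a locus cut out by equations $\Phi_N(x_i,x_k)=0$, with $i\neq k$, and equations $x_i=\xi$, with $\xi$ a singular modulus. The conjecture predicts that an irreducible curve lying in no proper special subvariety meets the union of the special curves in a finite set. Pila \cite[Thm.~1.4]{Pil17} dealt with curves that are not defined over~$\Qbar$, and Habegger and Pila \cite[Thm.~2]{HP12} with special curves that have a constant coordinate. This leaves the following points.

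\begin{definition}
A point $s=(x_1,x_2,x_3)\in Y(1)^3$ is \textbf{modular} if
\[\Phi_M(x_1,x_2)=\Phi_N(x_2,x_3)=0\]
for some $M,N\geq1$, that is, if the three corresponding elliptic curves are isogenous. We then write $\Delta(s)$ for the least integer such that any two of them are linked by an isogeny of degree at most~$\Delta(s)$.
\end{definition}

We allow complex multiplication. Both notions are unchanged by a permutation of the coordinates.

Finiteness of the modular points was proved for asymmetric curves in \cite[Thm.~1]{HP12}. The later results all use G-functions. Daw and Orr \cite{DO} treated curves whose closure in $(\bP^1)^3$ passes through $(\infty,\infty,\infty)$, and Papas \cite{Pap24} allowed boundary points whose finite coordinates are singular moduli. The next case is the subject of this paper.

\begin{theorem}[{\cite[Thm.~1.3]{DOP}}]\label{thm:main}
Let $C\subset Y(1)^3$ be an irreducible curve over $\Qbar$ which lies in no proper special subvariety. Suppose that, after a permutation of the coordinates, its closure $\overline C\subset(\bP^1)^3$ contains a point $(b_1,b_2,\infty)$ with $b_1,b_2\in\bA^1$ and $\Phi_n(b_1,b_2)=0$ for some $n\geq 1$. Then $C$ has only finitely many modular points.
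\end{theorem}

Papas \cite{Pap26} has since removed the boundary hypothesis. He uses the G-functions of \cite{DOP} together with an interpolated form of the Andr\'e--Bombieri Hasse principle. These are the two earlier proofs of Theorem~\ref{thm:main} that we know. In each, nearly all the work goes into a height bound, and this is the step that we simplify. We write $h(s)$ for the largest of the absolute logarithmic Weil heights of the coordinates of~$s$.

\begin{theorem}\label{thm:height}
Let $C$ be as in Theorem~\ref{thm:main}. There is a constant $\kappa$ such that every modular point $s\in C$ satisfies
\[h(s)\leq\kappa\,(\log 2\Delta(s))^4.\]
\end{theorem}

It follows that $h(s)\ll(\log 2[\bQ(s):\bQ])^4$ (Remark~\ref{rem:degree}). This sharpens \cite[Thm.~1.7]{DOP}, where the bound is a power of $[\bQ(s):\bQ]$. Our argument needs the boundary point, so it does not recover the supersingular result \cite[Thm.~1.6]{DOP} or the general theorem of \cite{Pap26}.

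\subsection*{Ideas of the proof}

Replacing $x_2$ by an isogenous algebraic function, we arrange that $b_1=b_2$. We then take a function $f$ on the curve whose only pole $s_0$ lies over the boundary point. To bound the height of $f(s)$, we bound its denominator and its complex conjugates. This amounts to showing that a modular point $s$ is not very close to $s_0$ at any place.

If $s$ is close to $s_0$ at a finite place, then $x_3(s)$ is not integral there, so neither is $x_1(s)$. The $q$-expansion of $j$ then keeps $x_1(s)$ away from $x_2(s)$, unless they are equal.

If $s$ is close to $s_0$ at an archimedean place, then the isogeny between the first two coordinates gives an integer matrix which almost fixes a point $\tau$ with $j(\tau)=b_1$. If the matrix moves $\tau$, then $\tau$ almost satisfies a quadratic equation, and Masser's measure \cite{Mas75} limits the accuracy. If it fixes $\tau$, then it is a rotation whose multiplier approximates a fixed algebraic number, and Liouville's inequality limits the accuracy.

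Masser's measure is a statement about the single number~$\tau$. It is the only input to Theorem~\ref{thm:height} beyond basic facts on curves, heights and the $j$-function. The height bound in \cite{DOP} uses instead the Andr\'e--Bombieri theorem, semiabelian integral models, the crystalline comparison isomorphism, rigid uniformisation in families and the geometric Andr\'e--Grothendieck period conjecture. None of these is needed here. The passage from heights to finiteness is that of Habegger and Pila \cite{HP12}, as in both earlier proofs. We write it out in a form that includes the CM points, so we do not need the Andr\'e--Oort conjecture either.

Several of the ideas have precedents. That a degenerate coordinate prevents proximity at most finite places is observed in \cite[\S4.5.5]{DOP}, following Andr\'e \cite[Ch.~X]{And89}. A function with prescribed poles is the usual device of Runge's method. Andr\'e \cite{And98} applied Masser's measure at a boundary point in his theorem on CM points of plane curves. Habegger \cite{Hab15} combined integrality with an archimedean estimate of the same kind in his work on singular units.

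\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:pairs} contains the estimates at finite and archimedean places. Section~\ref{sec:height} deduces Theorem~\ref{thm:height} from them, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $A\ll B$ if $A\leq\kappa B$ for a constant $\kappa>0$. The constant may depend on the curve and on the choices fixed along with it, but never on the moving point or on the degree of an isogeny at that point.

\subsection{Heights}

Put $\log^+t=\log\max\{1,t\}$. If $\xi\in\Qbar$ and $B$ is a positive integer such that $B\xi$ is an algebraic integer, then the definition of the height gives
\begin{equation}\label{eq:house}
h(\xi)\leq\log B+\max_{\sigma\colon\Qbar\to\bC}\log^+|\sigma(\xi)|.
\end{equation}
If $f$ and $g$ are rational functions on an irreducible smooth curve over $\Qbar$ and $f$ is non-constant, then $g$ is algebraic over $\Qbar(f)$. Hence, away from the poles,
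\begin{equation}\label{eq:compare}
h(g(s))\ll1+h(f(s)).
\end{equation}

\subsection{Modular polynomials}

For the following facts, see \cite[Ch.~5]{Lan87}. Up to sign, $\Phi_m\in\bZ[X,Y]$ is symmetric and is monic in each variable, and $\Phi_1=X-Y$. In characteristic zero, $\Phi_m$ vanishes at a pair of $j$-invariants exactly when the curves are linked by a cyclic isogeny of degree~$m$. An isogeny of least degree between two curves is cyclic. For $\tau,\tau'$ in the upper half-plane $\bH$, we have $\Phi_m(j(\tau),j(\tau'))=0$ exactly when $\tau'=\gamma\tau$ for a primitive integer matrix $\gamma$ of determinant~$m$.

Write $j(\tau)=J(e^{2\pi i\tau})$, where $J(q)\in q^{-1}+\bZ[\![q]\!]$, and let $\zeta_m$ be a primitive $m$th root of unity. Then there is an identity of formal series in~$u$,
\begin{equation}\label{eq:factor}
\Phi_m(J(u^m),Y)=\pm\prod\bigl(Y-J(\zeta_m^{ab}u^{a^2})\bigr),
\end{equation}
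where the product is over the integers $a,b,d$ with $ad=m$, $0\leq b<d$ and $\gcd(a,b,d)=1$.

\subsection{Matrices}

Let $\cF\subset\bH$ be the standard closed fundamental domain. It lies in the interior of
\[\cS=\{\tau\in\bH:|\re\tau|\leq1,\ \im\tau\geq1/2\}.\]
The next lemma is a version of \cite[Lemma~5.2]{HP12}.

\begin{lemma}\label{lem:matrix}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be an integer matrix of determinant $m\geq1$. If $\tau$ and $\tau'=\gamma\tau$ both lie in $\cS$, then the entries of $\gamma$ have absolute value at most $7m$.
\end{lemma}

\begin{proof}
If $c=0$, then $ad=m$ and $b=d\re\tau'-a\re\tau$, and the claim follows. Otherwise, put $\beta=\im\tau$ and $\beta'=\im\tau'$. From $\beta^2\leq|c\tau+d|^2=m\beta/\beta'$ we get $\beta\beta'\leq m$. Both $1$ and $|\tau'|^2$ are at most $5\beta'^2$. Hence $|c\tau+d|^2$ and $|a\tau+b|^2=|\tau'|^2|c\tau+d|^2$ are at most $5m\beta\beta'\leq5m^2$. Finally, $\max\{|u|,|v|\}\leq3|u\tau+v|$ for all real $u,v$, because $\tau\in\cS$.
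\end{proof}

\subsection{Approximation by quadratic numbers}

\begin{theorem}[Liouville, Masser]\label{thm:masser}
Let $\theta\in\bC$. Suppose either that $\theta$ is algebraic, or that $\theta\in\bH$ and $j(\theta)$ is algebraic. There is a constant $\kappa(\theta)$ such that
\[-\log|\theta-\alpha|\leq\kappa(\theta)\,(1+h(\alpha))^4\]
for every algebraic number $\alpha\neq\theta$ of degree at most~$2$ over~$\bQ$.
\end{theorem}

For algebraic $\theta$, this is a weak form of Liouville's inequality. Otherwise $\theta$ is the ratio $\omega_2/\omega_1$ of the basic periods of a Weierstrass function with algebraic invariants and no complex multiplication. The bound is then given by \cite[Ch.~I, Thm.~I]{Mas75}, which allows any exponent greater than~$3$. It also follows from \cite[Th\'eor\`eme~2.1]{Dav95}, applied to $\omega_2-\alpha\omega_1$.

\section{Estimates for isogenous pairs}\label{sec:pairs}

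\subsection{Setup}\label{sec:setup}

Let $\tilde C$ be a smooth projective geometrically irreducible curve over a number field $K\subset\Qbar$, and let $s_0\in\tilde C(K)$. Let $x,y,z\in K(\tilde C)$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $x$ and $y$ take the same finite value $b_1$ at $s_0$;
\item[(b)] $z$ has a pole at $s_0$;
\item[(c)] $\Phi_m(x,y)\neq0$ in $K(\tilde C)$ for all $m\geq1$. In particular, $x\neq y$.
\end{enumerate}
By Riemann--Roch, we can fix a non-constant $f\in K(\tilde C)$ whose only pole is~$s_0$.

\begin{proposition}\label{prop:pairs}
Let $m\geq1$, and let $s\in\tilde C(\Qbar)$ be a point at which $x$, $y$ and $z$ are regular. Suppose that
\[\Phi_m(x(s),y(s))=0,\qquad x(s)\neq y(s),\]
and that $z(s)$ is integral over $\bZ[x(s)]$. Then $h(f(s))\ll(\log2m)^4$.
\end{proposition}

We bound the denominator of $f(s)$ in Section~\ref{sec:finite} and its conjugates in Section~\ref{sec:arch}.

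\subsection{Finite places}\label{sec:finite}

\begin{lemma}\label{lem:separation}
Let $\xi,\eta\in\Qbar_p$ be distinct, with $\Phi_m(\xi,\eta)=0$ and $|\xi|_p>1$. Then $|\xi-\eta|_p\geq|m|_p$.
\end{lemma}

\begin{proof}
The series $1/J\in q+q^2\bZ[\![q]\!]$ has a compositional inverse over~$\bZ$. Hence $\xi=J(q)$ for some $q\in\Qbar_p$ with $0<|q|_p<1$. Write $q=u^m$. By \eqref{eq:factor}, we have $\eta=J(q')$, where $q'=\zeta u^{a^2}$ with $a\geq1$ and $\zeta^m=1$. Also $q'\neq q$, since $\eta\neq\xi$.

The power series part of $J$ contributes to $J(q)-J(q')$ a term of absolute value at most $|q-q'|_p$, which is less than $|1/q-1/q'|_p$. Therefore
\[|\xi-\eta|_p=|1/q-1/q'|_p\geq|1-q/q'|_p.\]
If $a^2\neq m$, then $|q/q'|_p\neq1$, so the right-hand side is at least~$1$. If $a^2=m$, then $q/q'$ is an $m$th root of unity other than~$1$, so $1-q/q'$ divides~$m$.
\end{proof}

\begin{lemma}\label{lem:denominator}
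There are positive integers $B$ and $e$ such that $Bm^ef(s)$ is an algebraic integer for all $m$ and $s$ as in Proposition~\ref{prop:pairs}.
\end{lemma}

\begin{proof}
Let $g$ be either $z$ or $1/(x-y)$. The only pole of $f$ is a pole of $g$, so $f$ is integral over $K[g]$. Fix a monic equation for $f$ in each of the two cases. Choose $B$ and $e$ so that the coefficients of these equations lie in $B^{-1}\cO_K[g]$ and have degree at most $e$ in~$g$. At every finite place $v$ of $K(s)$, the ultrametric inequality gives
\[|Bf(s)|_v\leq\max\{1,|g(s)|_v\}^e.\]
If $|x(s)|_v\leq1$, then $|z(s)|_v\leq1$ by integrality, and we take $g=z$. If $|x(s)|_v>1$, we take $g=1/(x-y)$, for which $|g(s)|_v\leq|m|_v^{-1}$ by Lemma~\ref{lem:separation}. Either way, $|Bm^ef(s)|_v\leq1$.
\end{proof}

\subsection{Archimedean places}\label{sec:arch}

\begin{lemma}\label{lem:arch}
Fix an embedding $K\to\bC$. Let $m\geq1$, and let $s\in\tilde C(\bC)\setminus\{s_0\}$ be a point at which $x$ and $y$ are regular and $\Phi_m(x(s),y(s))=0$. Then
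\[\log^+|f(s)|\ll(\log2m)^4.\]
\end{lemma}

\begin{proof}
We begin with some choices that do not depend on $s$ or~$m$.

Choose $\tau\in\cF$ with $j(\tau)=b_1$. Near $\tau$ we have $j-b_1=\phi^k$ for a local coordinate $\phi$ and some $k\geq1$. Fix a local coordinate on $\tilde C(\bC)$ centred at $s_0$, and let $P(t)$ be the point with coordinate~$t^k$. Then $x(P(t))-b_1$ and $y(P(t))-b_1$ are $k$th powers of holomorphic functions vanishing at $t=0$. Composing these functions with $\phi^{-1}$, we obtain holomorphic maps $\tau_1,\tau_2$ from a disc $|t|\leq r$ to $\cS$ such that
\[x(P(t))=j(\tau_1(t)),\qquad y(P(t))=j(\tau_2(t)),\qquad\tau_1(0)=\tau_2(0)=\tau.\]

Put $w(T)=(T-\tau)/(T-\bar\tau)$ and $w_i=w\circ\tau_i$. Since $x\neq y$, the functions $w_1$ and $w_2$ are not both zero. The lemma is symmetric in $x$ and $y$, so we may assume that $w_1$ is not identically zero and that
\[\rho=w_2/w_1\]
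is holomorphic at~$0$. Near $\tau$, the function $j-b_1$ is $w^k$ times a unit. Hence $\rho(0)^k$ is the value at $s_0$ of $(y-b_1)/(x-b_1)\in K(\tilde C)$, and so $\rho(0)$ is algebraic. Shrink $r$ so that $w_1$ has no zero in $0<|t|\leq r$, and so that $\rho-\rho(0)$ has none either unless $\rho$ is constant.

Now consider~$s$. The function $f$ is bounded outside any neighbourhood of $s_0$, so we may assume that $s=P(t)$ with $0<|t|\leq r$. As $f\circ P$ has a pole of fixed order at $0$, it is enough to prove that
\begin{equation}\label{eq:goal}
-\log|t|\ll(\log2m)^4.
\end{equation}
We have $\tau_2(t)=\gamma\tau_1(t)$ for a primitive integer matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant~$m$. Its entries are $O(m)$ by Lemma~\ref{lem:matrix}.

\medskip\noindent\emph{Case 1: $\gamma\tau\neq\tau$.}
The polynomial $Q(T)=cT^2+(d-a)T-b$ does not vanish at~$\tau$. We have
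\[c\tau_1(t)\tau_2(t)+d\tau_2(t)-a\tau_1(t)-b=0\]
and $\tau_i(t)=\tau+O(|t|)$, so $|Q(\tau)|\ll m|t|$. On the other hand, $Q(\tau)$ is a non-zero integer times at most two factors $\tau-\alpha$, where $\alpha$ is a root of~$Q$. Each root has degree at most $2$ and height $O(\log2m)$. Theorem~\ref{thm:masser}, with $\theta=\tau$, gives $-\log|Q(\tau)|\ll(\log2m)^4$. This proves~\eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $\gamma\tau=\tau$.}
Then $\gamma$ also fixes $\bar\tau$, and its eigenvalues are $\lambda=c\tau+d$ and $\bar\lambda$. Apply the identity
\[\gamma T-\gamma T'=\frac{m(T-T')}{(cT+d)(cT'+d)}\]
with $T'=\tau$ and with $T'=\bar\tau$. Dividing, we find that
\[w(\gamma T)=\zeta\,w(T),\qquad\text{where }\zeta=\bar\lambda/\lambda.\]
In particular, $\rho(t)=\zeta$. The number $\lambda$ is an algebraic integer of degree at most $2$ whose conjugates have absolute value $\sqrt m$. Hence $\zeta$ has degree at most $2$ and $h(\zeta)\leq\log m$.

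If $\rho$ were constant, then $w_2=\zeta w_1$ would hold identically. So would $\tau_2=\gamma\tau_1$ and $\Phi_m(x,y)=0$, contrary to~(c). By the choice of $r$, it follows that
\[0<|\zeta-\rho(0)|=|\rho(t)-\rho(0)|\ll|t|.\]
Theorem~\ref{thm:masser}, with the algebraic number $\theta=\rho(0)$, proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pairs}}

Let $\sigma\colon\Qbar\to\bC$ be an embedding. Lemma~\ref{lem:arch}, applied to $\sigma|_K$ and the point $\sigma(s)$, gives $\log^+|\sigma(f(s))|\ll(\log2m)^4$. The constant is uniform in $\sigma$, because $K$ has only finitely many embeddings. Now combine Lemma~\ref{lem:denominator} with~\eqref{eq:house}.\qed

\section{Proving Theorem~\ref{thm:height}}\label{sec:height}

From now on, $C$ is as in Theorem~\ref{thm:main}. We may take it to be closed in $Y(1)^3$, and we order the coordinate functions $x_1,x_2,x_3\in\Qbar(C)$ so that $(b_1,b_2,\infty)\in\overline C$. This point is algebraic. For each $M$, the equation $\Phi_M(x_1,x_2)=0$ cuts out a finite subset of $C$, so the modular points of $C$ are algebraic too.

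\subsection{Reduction to equal boundary values}

Let $\tilde C$ be the smooth projective curve whose function field is the splitting field of $\Phi_n(Y,x_2)$ over $\Qbar(C)$. Let $\nu\colon\tilde C\to\overline C$ be the natural surjection, and choose a point $s_0$ above $(b_1,b_2,\infty)$. Write
\[\Phi_n(Y,x_2)=\pm\prod_i(Y-y_i),\qquad y_i\in\Qbar(\tilde C).\]
Each $y_i$ is integral over $\bZ[x_2]$, so it is regular wherever $x_2$ is. Since $\Phi_n(b_1,b_2)=0$, one of the $y_i$ takes the value $b_1$ at~$s_0$. Call it $y$, and put $x=x_1$ and $z=x_3$. Choose a number field $K$ over which $C$ and all these objects are defined.

Conditions (a) and (b) of Section~\ref{sec:setup} hold by construction. If (c) failed, then $x_1$, $y$ and $x_2$ would be the $j$-invariants of isogenous elliptic curves over an algebraic closure of $\Qbar(C)$. Some $\Phi_M(x_1,x_2)$ would then vanish on $C$, which is excluded. So (c) holds as well. Fix $f$ as in Section~\ref{sec:setup}.

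\subsection{The height bound}

Let $s\in C$ be modular, and choose $\tilde s\in\nu^{-1}(s)$. The functions $x$, $y$ and $z$ are regular at~$\tilde s$. Since $x-y$ has finitely many zeros, we may assume that $x(\tilde s)\neq y(\tilde s)$. Composing isogenies, we see that $\Phi_m(x(\tilde s),y(\tilde s))=0$ for some $m\leq n\Delta(s)$. Moreover, $z(\tilde s)$ is a root of $\Phi_N(x(\tilde s),Y)$ for some $N$, so it is integral over $\bZ[x(\tilde s)]$. By \eqref{eq:compare} and Proposition~\ref{prop:pairs},
\[h(s)\ll1+h(f(\tilde s))\ll(\log2\Delta(s))^4,\]
as required.\qed

\section{Proving Theorem~\ref{thm:main}}\label{sec:main}

This section follows the Pila--Zannier strategy, as adapted to this problem in \cite{HP12}.

\subsection{Galois orbits}

\begin{theorem}\label{thm:galois}
Every modular point $s\in C$ satisfies $\Delta(s)\ll[\bQ(s):\bQ]^3$.
\end{theorem}

\begin{proof}
We use the Masser--W\"ustholz isogeny estimate in the form given by Gaudron and R\'emond \cite[Thm.~1.4]{GR14}. It says that two elliptic curves $E,E'$ over a number field of degree $D$, if isogenous over $\Qbar$, are linked over $\Qbar$ by an isogeny of degree at most
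\[10^{13}D^2\max\{h_F(E),\log D,1\}^2.\]
Here $h_F$ is the stable Faltings height, which satisfies $h_F(E)\ll1+h(j(E))$ by \cite[Prop.~2.1]{Sil86}.

The coordinates of $s$ are the $j$-invariants of three elliptic curves over $\bQ(s)$. Apply the estimate to each pair, with $D=[\bQ(s):\bQ]$. By Theorem~\ref{thm:height},
\[\Delta(s)\ll D^2(\log2D)^2(\log2\Delta(s))^8\ll D^{5/2}\Delta(s)^{1/6}.\qedhere\]
\end{proof}

\begin{remark}\label{rem:degree}
Theorems \ref{thm:height} and~\ref{thm:galois} together give $h(s)\ll(\log2[\bQ(s):\bQ])^4$.
\end{remark}

\subsection{Counting}

Definable sets are taken in the o-minimal structure $\bR_{\mathrm{an,exp}}$. The restriction of $j$ to $\cF$ is definable, by its $q$-expansion (see \cite{PS04}). We need two standard results. The first is a form of the Pila--Wilkie theorem.

\begin{theorem}[{\cite[Cor.~7.2]{HP16}}]\label{thm:count}
Let $Z\subset\bR^k\times\bR^l$ be definable and let $\epsilon>0$. There is a constant $\kappa$ with the following property. Let $T\geq1$, and suppose that more than $\kappa T^\epsilon$ points $v\in\bR^l$ occur in pairs $(u,v)\in Z$ with $u\in\bZ^k\cap[-T,T]^k$. Then there is a continuous path $[0,1]\to Z$, real analytic on $(0,1)$, whose projection to $\bR^k$ is semi-algebraic and whose projection to $\bR^l$ is non-constant.
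\end{theorem}

The second is the theorem on modular logarithms used in \cite{HP12}. It is a special case of \cite[Thm.~1.1]{PT16}.

\begin{theorem}\label{thm:axlog}
Let $\tau_1,\dots,\tau_r$ be non-constant holomorphic maps from a disc to~$\bH$. Suppose that the functions $j(\tau_i)$ generate a field of transcendence degree $1$ over $\bC$, and that no $\Phi_N(j(\tau_i),j(\tau_k))$ with $i\neq k$ vanishes identically. Then $\tau_1,\dots,\tau_r$ are algebraically independent over~$\bC$.
\end{theorem}

Consider the definable subset of $\bR^8\times\bR^6$ given by
\[
Z=\left\{(g,g',\tau_1,\tau_2,\tau_3)\in\GL_2^+(\bR)^2\times\cF^3\ :\
\begin{array}{l}
\tau_2=g\tau_1,\quad\tau_3=g'\tau_2,\\
(j(\tau_1),j(\tau_2),j(\tau_3))\in C
\end{array}\right\}.
\]

\begin{lemma}\label{lem:nopath}
The set $Z$ contains no path of the kind described in Theorem~\ref{thm:count}.
\end{lemma}

\begin{proof}
Suppose that it does. Along the path, the $\tau_i$ and the entries of $g$ and $g'$ are analytic functions of the parameter. Extend them holomorphically to a small complex disc about~$1/2$. The equations defining $Z$ persist on this disc, and the $\tau_i$ are not all constant. Thus $(j(\tau_1),j(\tau_2),j(\tau_3))$ has Zariski dense image in~$C$. It follows that $\tau_i$ is constant exactly when $x_i$ is constant on $C$. By Theorem~\ref{thm:axlog}, the non-constant $\tau_i$ are algebraically independent over~$\bC$.

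The entries of $g$ and $g'$ are algebraic functions of the parameter, so they generate a field $F$ of transcendence degree at most $1$ over~$\bC$. Since $g$ and $g'$ are invertible,
\[F(\tau_1)=F(\tau_2)=F(\tau_3).\]
This field has transcendence degree at most $2$, so some $\tau_i$ is constant. The field is therefore $F$ itself, so at least two of the $\tau_i$ are constant. But $x_3$ is non-constant, as it has a pole. Hence $x_1=b_1$ and $x_2=b_2$ on $C$, and $C$ lies in the special surface $\Phi_n(x_1,x_2)=0$. This is a contradiction.
\end{proof}

\subsection{Conclusion}

Let $s\in C$ be modular. Its $[K(s):K]$ conjugates over $K$ lie on $C$, and they all satisfy $\Phi_M(x_1,x_2)=\Phi_N(x_2,x_3)=0$ for the same $M,N\leq\Delta(s)$. Lift each conjugate to~$\cF^3$. By Lemma~\ref{lem:matrix}, each lift extends to a point of $Z$ in which $g$ and $g'$ are integer matrices with entries of absolute value at most $7\Delta(s)$.

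Theorem~\ref{thm:count} with $\epsilon=1/4$ and Lemma~\ref{lem:nopath} bound the number of conjugates from above. Theorem~\ref{thm:galois} bounds it from below. We obtain
\[\Delta(s)^{1/3}\ll[K(s):K]\ll\Delta(s)^{1/4}.\]
Hence $\Delta(s)$ is bounded, and so is~$M$. For each $M$, only finitely many points of $C$ satisfy $\Phi_M(x_1,x_2)=0$. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{DOP25}

\bibitem[And89]{And89}
Y.~Andr\'e, \emph{G-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem[And98]{And98}
Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998), 203--208.

\bibitem[Dav95]{Dav95}
S.~David, \emph{Minorations de formes lin\'eaires de logarithmes elliptiques}, M\'em. Soc. Math. France \textbf{62} (1995).

\bibitem[DO22]{DO}
C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, arXiv:2208.06338.

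\bibitem[DOP25]{DOP}
C.~Daw, M.~Orr and G.~Papas, \emph{Some new cases of Zilber--Pink in $Y(1)^3$}, arXiv:2510.09603.

\bibitem[GR14]{GR14}
\'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89} (2014), 343--403.

\bibitem[Hab15]{Hab15}
P.~Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015), 1515--1524.

\bibitem[HP12]{HP12}
P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. \textbf{148} (2012), 1--27.

\bibitem[HP16]{HP16}
P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 813--858.

\bibitem[Lan87]{Lan87}
S.~Lang, \emph{Elliptic functions}, second ed., Graduate Texts in Mathematics 112, Springer, 1987.

\bibitem[Mas75]{Mas75}
D.~Masser, \emph{Elliptic functions and transcendence}, Lecture Notes in Mathematics 437, Springer, 1975.

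\bibitem[Pap24]{Pap24}
G.~Papas, \emph{Zilber--Pink in $Y(1)^n$: beyond multiplicative degeneration}, preprint, 2024.

\bibitem[Pap26]{Pap26}
G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$}, arXiv:2611.39180.

\bibitem[Pil17]{Pil17}
J.~Pila, \emph{On a modular Fermat equation}, Comment. Math. Helv. \textbf{92} (2017), 85--103.

\bibitem[PS04]{PS04}
Y.~Peterzil and S.~Starchenko, \emph{Uniform definability of the Weierstrass $\wp$ functions and generalized tori of dimension one}, Selecta Math. (N.S.) \textbf{10} (2004), 525--550.

\bibitem[PT16]{PT16}
J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. \textbf{165} (2016), 2587--2605.

\bibitem[Sil86]{Sil86}
J.~H.~Silverman, \emph{Heights and elliptic curves}, in Arithmetic geometry, Springer, 1986, 253--265.

\end{thebibliography}

\end{document}
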